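\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathsf J}
\newcommand{\qd}{\mathsf d}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\qn}[1]{\{#1\}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\tv}{\tilde v}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Polynomial $6j$-Symbols from Two Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Geer and Patureau-Mirand which
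  expresses the modified $6j$-symbols of nilpotent $U_\xi(\slt)$-modules as
  explicit Laurent polynomials over $\Z[\xi]$.  The tetrahedron is cut along
  two opposite edges, so that each vertex receives a highest or a lowest
  weight vector.  This produces at once a single sum with integral terms.
  The two formulas of the theorem are Sears transforms of that sum.
\end{abstract}
\maketitle

\section*{Introduction}
A $6j$-symbol is the number that a tensor category assigns to a colored
tetrahedron.  For the usual finite dimensional modules over quantum $\slt$,
these numbers were found in \cite{KR,MV}.  The typical nilpotent modules at a
root of unity have quantum dimension zero, and their $6j$-symbols are defined
with the modified dimensions of \cite{GPT,GPT2}.  N.~Geer and
B.~Patureau-Mirand showed that they are values of Laurent polynomials
$\J_{i,j,k}$ over $\Z[\xi]$, and gave two formulas which, together with the
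tetrahedral symmetry, determine all of them
\cite[Definition~20 and Theorem~29]{GP}.  This is the main result of their
paper, and the one we prove here.

The proof in \cite{GP} develops a skein calculus for the two dimensional
module.  It derives a three term recurrence, solves it by induction for
extreme heights, and reaches the other heights by a second induction.  Mirror
symmetry and integrality each need a separate argument.  F.~Costantino and
J.~Murakami \cite{CM} obtain a single sum in another way.  They compute all
the Clebsch-Gordan coefficients, which are themselves sums, and then combine
them.  The Clebsch-Gordan coefficients are also the starting point for Verma
modules in \cite{So,GGJ}.

We use only the Clebsch-Gordan coefficients in which one vector is extremal,
and these are products.  To compute a modified invariant one already cuts an
edge, on which we are free to put a highest weight vector.  The opposite edge
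carries a coevaluation, and at a root of unity this is $F^{r-1}$ applied to a
product of highest weight vectors.  Moving $F^{r-1}$ from the second edge to
the first leaves a square with four extremal legs, hence a sum over one
index.  Mirror symmetry and integrality can be read on this sum.  We need no
auxiliary module, no half twist and no recurrence for the $6j$-symbols.  The
idea was suggested by the familiar step of sending two points of the
projective line to $0$ and $\infty$ in integrals for the principal series
(for such integrals see \cite{DS,VW}).

The first section states the theorem and proves the classical transformation
of Sears \cite{Se}, which serves only to put our sum in the two shapes chosen
in \cite{GP}.  The second section contains the proof.  The results taken from
elsewhere are those needed to define the symbols: the ribbon structure, and
the existence of the invariant $F'$ of \cite{GPT}.  The application to state
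sums in \cite{GP} is unchanged and we do not repeat it (see
Remark~\ref{R:theta}).

\section{Formulas for the polynomials}
Let $r'\geq1$ be an integer, $p=2r'$ and $r=p+1$.  Fix $m$ coprime with $2r$
and put $\xi^x=\exp(\sqrt{-1}\,m\pi x/r)$ for $x\in\C$, so that $\xi^r=-1$.
For an integer $n\geq0$ set
$$
\qn x=\xi^x-\xi^{-x},\qquad \qn{x;n}=\qn x\qn{x+1}\cdots\qn{x+n-1},\qquad
\qn{x;-n}=\qn{x-n;n}^{-1}.
$$
These products obey the rules
\begin{equation}\label{eq:rules}
  \begin{gathered}
    \qn{x;n+n'}=\qn{x;n}\qn{x+n;n'},\\
    \qn{x;n}=(-1)^n\qn{x\pm r;n}=(-1)^n\qn{1-n-x;n}=\qn{1\pm r-n-x;n}.
  \end{gathered}
\end{equation}
For $0\leq n,s\leq p$ let $\qn n!=\qn{1;n}$ and
$\qb ns=\qn{n-s+1;s}/\qn s!$.  This Gaussian binomial lies in $\Z[\xi]$ and is
zero if $s>n$.  By \eqref{eq:rules},
\begin{equation}\label{eq:fact}
  \qn n!\,\qn{p-n}!=\qn p!\qquad\text{and}\qquad
  \qb ns=\frac{\qn{r-n;s}}{\qn s!}.
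\end{equation}
Summation indices are always non-negative integers.

Let $i,j,k,l$ be integers in $[-r',r']$ with sum zero.  For
$\alpha,\beta,\gamma\in\C$ put
$$
\delta=\beta-\gamma-2i,\qquad\epsilon=\gamma-\alpha-2j,\qquad
\phi=\alpha-\beta-2k.
$$
We call $\alpha$ \emph{typical} if
$\qn{\alpha-p;p}=\qn{\alpha+1;p}=\qn{-\alpha-p;p}$ is non-zero.  The
$6j$-symbol of these data is defined when the six colors
$\alpha,\dots,\phi$ are typical.  We recall it in Definition~\ref{D:6j}.

\begin{theorem}[\cite{GP}]\label{T:main}
  The $6j$-symbol is the value
  $\J=\J_{i,j,k}(\xi^\alpha,\xi^\beta,\xi^\gamma)$ of a unique Laurent
  polynomial $\J_{i,j,k}\in\Z[\xi][q_1^{\pm1},q_2^{\pm1},q_3^{\pm1}]$, and
  \begin{equation}\label{eq:sym}
    \J_{i,j,k}(q_1,q_2,q_3)=\J_{j,i,k}(q_2^{-1},q_1^{-1},q_3^{-1})
    =\J_{j,k,l}(\xi^{-2k}q_1/q_2,\,\xi^{2j}q_1/q_3,\,q_1).
  \end{equation}
  $\bullet$ If $i,k\leq i+j+k$ then, with $N=r'-i-j-k$,
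  \begin{equation}\label{eq:A}
    \begin{split}
      \J={}&\frac{\qn p!\,\qn{\alpha-r'-k;j+k}\qn{\gamma-r'-j;i+j}}
      {\qn{r'-i}!\,\qn{r'-j}!\,\qn{r'-k}!}
      \sum_{s+t=N}\qb Ns\qn{\phi-N;s}\qn{\delta-N;t}\\
      &\times\qn{\gamma-\beta+i+r'+1;s}\qn{\beta-\alpha+k+r'+1;t}
      \qn{\beta-r'-i-s;r'-j}.
    \end{split}
  \end{equation}
  $\bullet$ If $j,k\geq i+j+k$ then, with $N=r'+i+j+k$,
  \begin{equation}\label{eq:B}
    \begin{split}
      \J={}&\frac{\qn{\epsilon+N+1;r'+j-N}}{\qn N!}
      \sum_{s+t=N}\qb Ns\qn{\beta-i+r'+1;s}\\
      &\times\qn{\beta-i-j+s+1;t}\qn{\delta+s+1;r'+i}\qn{\phi+t+1;r'+k}.
    \end{split}
  \end{equation}
\end{theorem}

For $0\leq N\leq p$ consider the sum
$$
S_N(x_1,x_2,x_3\mid y_1,y_2,y_3)
=\sum_{s+t=N}\qb Ns\prod_{h=1}^3\qn{x_h;s}\qn{y_h;t}.
$$
The next lemma is the transformation of Sears.  We include a proof which works
directly at our root of unity.  Like that of M.~Ismail \cite{Is}, it rests on
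the Askey-Wilson difference operator.

\begin{lemma}\label{L:Sears}
  If $\theta=1-N-y_1-x_2-x_3=x_1+y_2+y_3+N-1$, then
  $$
  S_N(x_1,x_2,x_3\mid y_1,y_2,y_3)
  =S_N(x_1,x_2+\theta,x_3+\theta\mid y_1,y_2-\theta,y_3-\theta).
  $$
\end{lemma}
\begin{proof}
  We use induction on $N$, the case $N=0$ being trivial.  The identity
  $\qn{x+s}\qn{x'}-\qn x\qn{x'+s}=\qn s\qn{x'-x}$ gives, term by term,
  \begin{multline*}
    S_N(x_1,x_2+1,x_3-1\mid y)-S_N(x_1,x_2,x_3\mid y)\\
    =\qn N\qn{x_1}\qn{x_3-x_2-1}\,S_{N-1}(x_1+1,x_2+1,x_3\mid y).
  \end{multline*}
  The last sum satisfies the hypothesis with the same $\theta$, and its
  coefficient is not affected by the shift by $\theta$.  So if we replace
  $(x_2,x_3)$ by $(x_2+z,x_3-z)$, the difference between the two sides of the
  lemma has period $1$ in $z$.  It is a combination of the $\xi^{2nz}$ with
  $|n|\leq N<r$, hence it is constant.  The same holds for $(y_2,y_3)$ by
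  symmetry.  We may therefore assume $x_2=0$ and $y_2=\theta$.  Then
  $x_3+\theta=1-N-y_1$ and $y_3=1-N-x_1$.  Only $s=0$ contributes on the left
  and only $t=0$ on the right, and both sides equal
  $(-1)^N\qn{x_1;N}\qn{y_1;N}\qn{\theta;N}$.
\end{proof}

\section{Calculus with extremal vectors}
\subsection{The category of weight modules}
The conventions are those of \cite{GP}.  A \emph{weight module} is a finite
dimensional complex vector space with operators $E,F,H$, where $H$ is
diagonalizable and, for $K=\xi^H$,
$$
[H,E]=2E,\quad[H,F]=-2F,\quad[E,F]=\frac{K-K^{-1}}{\qn1},\quad E^r=F^r=0.
$$
On a tensor product the weights add, $E$ acts as $1\otimes E+E\otimes K$ and
$F$ acts as $K^{-1}\otimes F+F\otimes1$.  For typical $\alpha$, the simple
module $V_\alpha$ has a basis $v_s=F^sv_0$, $0\leq s\leq p$, with
$$
Hv_s=(\alpha+p-2s)v_s,\qquad Ev_s=\frac{\qn s\qn{s-\alpha}}{\qn1^2}v_{s-1}.
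$$
A morphism from $V_\alpha$ amounts to a vector of weight $\alpha+p$ killed by
$E$.  From now on all colors are typical.

We use two facts from \cite[Theorem~3 and Section~6]{GPT}.  First, weight
modules form a ribbon category with pivot $K^{-p}$.  Its braiding $\sigma$ is
the flip composed with an operator
$\xi^{H\otimes H/2}(1+\sum_{n\geq1}\rho_nE^n\otimes F^n)$, $\rho_n\in\C$.  Thus
\begin{equation}\label{eq:braid}
  \sigma(w\otimes y)=K^ny\otimes w\qquad
  \text{if $Ew=0$ and $Hw=2nw$, $n\in\Z$.}
\end{equation}
Second, cut a closed colored ribbon graph $\Gamma$ along an edge colored by
$V_\alpha$.  The result defines a scalar endomorphism $T$ of $V_\alpha$, and
$$
F'(\Gamma)=\qd(\alpha)\,v_0^*(Tv_0),\qquad\text{where}\quad
\qd(\alpha)=\qn{\alpha-p;p}^{-1},
$$
is an isotopy invariant which does not depend on the cut.  Here $v_0^*$ takes
the coefficient of $v_0$.

A second basis of $V_\alpha$ will absorb almost all powers of $\xi$:
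$$
\tv_s=(-FK)^sv_0=\xi^{s(\alpha-s)}v_s.
$$
Note that $\tv_0=v_0$ and $\tv_p=K^pv_p$.

\begin{lemma}\label{L:F}
  Let $y$ be a vector of a weight module $W$ and let
  $\Psi\colon V_\alpha\otimes W\to V_\mu$ be a morphism.  Then
  \begin{gather}
    v_0^*\Psi(v_0\otimes F^sy)=v_0^*\Psi(\tv_s\otimes y),\label{eq:move}\\
    F^p(v_0\otimes y)=\sum_{s=0}^pK^{-p}\tv_{p-s}\otimes F^sy.\label{eq:ker}
  \end{gather}
  Every vector of $V_\alpha\otimes W$ killed by $F$ has the form
  \eqref{eq:ker}.
\end{lemma}
\begin{proof}
  The coproduct gives
  $F(K\tv_s\otimes y)=\tv_s\otimes Fy-\tv_{s+1}\otimes y$.  This implies
  \eqref{eq:move}, because $v_0^*\Psi F=0$.  It also shows that
  $\sum_sK\tv_s\otimes y_s$ is killed by $F$ exactly when $y_{s-1}=Fy_s$ for
  $1\leq s\leq p$.  As $K^r$ is a scalar on $V_\alpha$, the kernel of $F$
  consists of the right hand sides of \eqref{eq:ker}.  The left hand side is
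  in this kernel and has the same $v_p$-component $v_p\otimes y$.
\end{proof}

\subsection{Duality}
The vector $w=v_0\otimes v_0\in V_\alpha\otimes V_{-\alpha}$ has weight $2p$
and is killed by $E$.  So $F^pw$ has weight zero, is killed by $F$, and
satisfies $EF^pw=\qn p\qn r\qn1^{-2}F^{p-1}w=0$.  By \eqref{eq:ker} and
$K^{-p}\tv_{p-s}=\xi^{-s(\alpha+s)}v_{p-s}$, we get an invariant vector
\begin{equation}\label{eq:coev}
  \coev_\alpha=-\xi F^pw=-\xi\sum_{s=0}^pK^{-p}\tv_{p-s}\otimes v_s
  =-\xi\sum_{s=0}^pv_{p-s}\otimes\tv_s.
\end{equation}
The corresponding evaluation $V_{-\alpha}\otimes V_\alpha\to\C$ is
$\ev(\tv_s\otimes v_{p-t})=-\xi^{-1}\delta_{s,t}$.  These are the maps
$b^\alpha$ and $d^\alpha$ by which \cite{GP} identifies $V_\alpha^*$ with
$V_{-\alpha}$.  The two sums in \eqref{eq:coev} show that $\coev_\alpha$ is
$K^{-p}\otimes1$ applied to the flip of $\coev_{-\alpha}$.  Hence the
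identification respects the pivot, and an edge of a graph may be reversed if
its color changes sign.

\subsection{Multiplicity modules}
Suppose that $\alpha+\beta-\mu=2n-p$ with $n\in\{0,\dots,p\}$.  The number
$2n-p$ is called the \emph{height}.  A vector of weight $\mu+p$ in
$V_\alpha\otimes V_\beta$ can be written $\sum_{s+t=n}y_s\,v_s\otimes\tv_t$.
Since $E\tv_t=-\qn t\qn{t-\beta}\qn1^{-2}K\tv_{t-1}$, it is killed by $E$ if
and only if
$$
y_{s+1}\qn{s+1}\qn{\alpha-s-1}=y_s\qn{n-s}\qn{\beta-n+s}\qquad(0\leq s<n).
$$
So the morphisms $V_\mu\to V_\alpha\otimes V_\beta$ form a line, spanned by
the map $Y=Y_\mu^{\alpha,\beta}$ with
\begin{equation}\label{eq:Y}
  Y(v_0)=\xi^{-n}\sum_{s+t=n}\qb ns\qn{\alpha-n;t}\qn{\beta-n;s}\,
  v_s\otimes\tv_t.
\end{equation}

\begin{remark}
  This is the basis chosen in \cite{GP}.  There the image of $v_0$ is obtained
  from $v_0\otimes v_0\in V_{\alpha-n}\otimes V_{\beta-n}$ by applying $n$
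  times the maps
  $V_{\alpha'}\otimes V_{\beta'}\to V_{\alpha'+1}\otimes V_{\beta'+1}$,
  $$
  v_s\otimes v_t\mapsto\xi^{\beta'+s-t-1}\qn{\alpha'-s}v_s\otimes v_{t+1}
  +\xi^{-1}\qn{\beta'-t}v_{s+1}\otimes v_t.
  $$
  Its coefficient on $v_n\otimes v_0$ is $\xi^{-n}\qn{\beta-n;n}\neq0$, as in
  \eqref{eq:Y}.  We make no other use of these maps.
\end{remark}

\begin{lemma}\label{L:Z}
  Let $\mu-\alpha-\beta=2n-p$ with $n\in\{0,\dots,p\}$.  The two morphisms
  $$
  (\Id\otimes\ev)(Y_\alpha^{\mu,-\beta}\otimes\Id),\quad
  (\ev\otimes\Id)(\Id\otimes Y_\beta^{-\alpha,\mu})\ \colon\
  V_\alpha\otimes V_\beta\to V_\mu
  $$
  are equal.  Their common value $Z=Z^\mu_{\alpha,\beta}$ satisfies
  \begin{align}
    Z(v_0\otimes v_{p-t})&=-\xi^{-1-n}\qb nt\qn{\mu-n;t}\qn{-\beta-n;n-t}\,
    v_{n-t},\label{eq:Zl}\\
    Z(\tv_{p-s}\otimes v_0)&=-\xi^{-1-n}\qb ns\qn{\mu-n;s}\qn{-\alpha-n;n-s}\,
    \tv_{n-s},\label{eq:Zr}\\
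    v_0^*Z(\tv_s\otimes v_t)&=-\xi^{-1-n}\qn{\mu-n;n}
    \qquad\text{if }s+t=p-n,\label{eq:Zt}
  \end{align}
  where vectors with a negative index are zero.
\end{lemma}
\begin{proof}
  By \eqref{eq:Y}, the first morphism satisfies \eqref{eq:Zl} and the second
  satisfies \eqref{eq:Zr}.  Taking $t=n$ or $s=n$ and using \eqref{eq:move},
  we see that both satisfy \eqref{eq:Zt}.  This value is non-zero, and by
  duality the morphisms $V_\alpha\otimes V_\beta\to V_\mu$ form a line.
\end{proof}

The equality in the lemma says that rotating the three legs of a map $Y$ gives
again a map $Y$.  Thus these maps define a trivalent vertex which depends only
on the cyclic order of its legs.  With all legs regarded as outputs, the
colors of $Y_\mu^{\alpha,\beta}$ are $(\alpha,\beta,-\mu)$ and those of
$Z^\mu_{\alpha,\beta}$ are $(\mu,-\beta,-\alpha)$.

\begin{lemma}\label{L:low}
  If $Y=Y_\mu^{\alpha,\beta}$ has height $2n-p$, then
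  $Y(v_p)=\xi^{-n}\qn{-\mu-n;n}F^p(v_0\otimes v_n)$.  Consequently
  \begin{equation}\label{eq:low}
    Y(\tv_p)=\xi^{-n}\qn{-\mu-n;n}\sum_{s+t=p-n}\tv_{p-s}\otimes K^pv_{p-t}.
  \end{equation}
\end{lemma}
\begin{proof}
  The vector $Y(v_p)$ is killed by $F$.  By Lemma~\ref{L:F} and its weight, it
  equals $\kappa F^p(v_0\otimes v_n)$ for some $\kappa\in\C$.  Then
  $Z^\beta_{-\alpha,\mu}=(\ev\otimes\Id)(\Id\otimes Y)$ sends $v_0\otimes v_p$
  to $-\xi^{-1}\kappa v_n$, and \eqref{eq:Zl} with $t=0$ gives $\kappa$.  For
  \eqref{eq:low}, expand by \eqref{eq:ker} and apply $K^p\otimes K^p$.
\end{proof}

\subsection{The tetrahedron}
We return to the data of Theorem~\ref{T:main}, and put
$$
(a,b,c,d)=(r'+i,\,r'+j,\,r'+k,\,r'+l),\qquad\text{so that}\quad a+b+c+d=2p.
$$

\begin{definition}\label{D:6j}
  Let $\Gamma\subset S^2$ be the $1$-skeleton of a tetrahedron with vertices
  $1,2,3,4$.  Color the leg of the vertex $u$ which goes to $v$ by
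  $\lambda_{uv}$, where
  $$
  (\lambda_{uv})=\begin{pmatrix}
    0&-\gamma&\beta&-\delta\\ \gamma&0&-\alpha&-\epsilon\\
    -\beta&\alpha&0&-\phi\\ \delta&\epsilon&\phi&0
  \end{pmatrix}.
  $$
  The heights of the vertices are the row sums $2i,2j,2k,2l$.  The $6j$-symbol
  is $F'(\Gamma)$.
\end{definition}

\begin{proposition}\label{P:square}
  For each of the two mirror embeddings of $\Gamma$ in $S^2$,
  \begin{equation}\label{eq:square}
    \begin{split}
      F'(\Gamma)=\qn{\epsilon-d;b+d-p}\sum_{s+t=p-d}
      &\qb as\qn{-\gamma-a;s}\qn{-\delta-a;a-s}\\
      \times&\qb ct\qn{\alpha-c;t}\qn{-\phi-c;c-t}.
    \end{split}
  \end{equation}
\end{proposition}
\begin{proof}
  Exchanging the vertices $1$ and $3$ exchanges the two embeddings.  It also
  exchanges $(a,-\gamma,-\delta)$ with $(c,\alpha,-\phi)$, which preserves the
  right hand side.  So it is enough to treat one embedding.  We cut the edge
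  $24$ and draw $4$ at the bottom, $2$ at the top, $1$ on the left and $3$ on
  the right.  With $W=V_{-\beta}\otimes V_\beta$, the endomorphism $T$ is
  $$
  V_{-\epsilon}\xrightarrow{Y}V_\delta\otimes V_\phi
  \xrightarrow{\Id\otimes\coev_{-\beta}\otimes\Id}
  V_\delta\otimes W\otimes V_\phi
  \xrightarrow{Z_1\otimes Z_3}V_{-\gamma}\otimes V_\alpha
  \xrightarrow{Z_2}V_{-\epsilon}.
  $$
  The integers $n$ of $Z_1,Z_2,Z_3,Y$ are $a,b,c,d$.  Now cut the edge $13$ as
  well, and pull its ends to the right across $V_\phi$.  This gives a morphism
  $$
  \Psi=Z_2(Z_1\otimes Z_3)(\Id\otimes\sigma_{W,V_\phi}^{-1})(Y\otimes\Id_W)
  \colon V_{-\epsilon}\otimes W\to V_{-\epsilon}.
  $$
  An invariant vector braids trivially, so
  $Tv_0=\Psi(v_0\otimes\coev_{-\beta})$.  Let $w=v_0\otimes v_0\in W$.  By
  \eqref{eq:coev} and \eqref{eq:move},
  $$
  v_0^*(Tv_0)=-\xi\,v_0^*\Psi(v_0\otimes F^pw)=-\xi\,v_0^*\Psi(\tv_p\otimes w).
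  $$
  By \eqref{eq:braid} we have $\sigma^{-1}(K^py\otimes w)=w\otimes y$.  Hence
  \eqref{eq:low} gives
  $$
  v_0^*(Tv_0)=-\xi^{1-d}\qn{\epsilon-d;d}\sum_{s+t=p-d}
  v_0^*Z_2\big(Z_1(\tv_{p-s}\otimes v_0)\otimes Z_3(v_0\otimes v_{p-t})\big).
  $$
  Substitute \eqref{eq:Zr} for $Z_1$ and \eqref{eq:Zl} for $Z_3$.  As
  $(a-s)+(c-t)=p-b$, Equation \eqref{eq:Zt} applies to $Z_2$.  The signs and
  powers of $\xi$ multiply to $\xi^{-2-2p}=1$.  So $F'(\Gamma)$ is the sum
  in \eqref{eq:square} times
  $$
  \qd(-\epsilon)\qn{\epsilon-d;d}\qn{-\epsilon-b;b}
  =\frac{\qn{\epsilon-p;b}}{\qn{\epsilon-p;p-d}}=\qn{\epsilon-d;b+d-p},
  $$
  where we used \eqref{eq:rules}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Proposition~\ref{P:square} holds for both embeddings, so we may number the
vertices in any order.  Since $a+b+c+d=2p$, some numbering has $b+d\geq p$.
Then the prefactor and all non-zero terms of \eqref{eq:square} are Laurent
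polynomials over $\Z[\xi]$ in $\xi^\alpha,\xi^\beta,\xi^\gamma$.  This defines
$\J_{i,j,k}$, which is unique because typical colorings are dense.  The
renumberings $(12)$ and $(1234)$ replace $(\alpha,\beta,\gamma)$ by
$(-\beta,-\alpha,-\gamma)$ and $(\phi,-\epsilon,\alpha)$, which gives
\eqref{eq:sym}.

Each of the two formulas now follows from one use of Lemma~\ref{L:Sears}.  The
other steps only regroup factors by \eqref{eq:rules} and \eqref{eq:fact}.  We
may take the colors generic, so that products of negative length are defined.

\medskip\noindent
$\bullet$ \emph{Equation \eqref{eq:A}.}  Here $N=d$, and $e=i+j$ and $f=j+k$
are non-negative.  We have $p-a=N+f$, $p-c=N+e$ and $b=N+e+f$.  Apply
\eqref{eq:square} after the renumbering $(14)(23)$, and replace $t$ by $f+t$:
$$
\J=\qn{\beta-a;i+k}\sum_{s+t=N}\qb Ns\qn{\phi-N;s}\qn{\delta-N;t}
\qb b{f+t}\qn{-\alpha-b;f+t}\qn{\gamma-b;e+s}.
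$$
The last three factors split as
\begin{align*}
  \qb b{f+t}&=\frac{\qn p!}{\qn{p-a}!\,\qn{p-b}!\,\qn{p-c}!}\,
  \qn{a+1;s}\qn{c+1;t},\\
  \qn{-\alpha-b;f+t}&=\qn{\alpha-c;f}\qn{k-r'-\alpha;t},\\
  \qn{\gamma-b;e+s}&=\qn{\gamma-b;e}\qn{\gamma+i-r';s}.
\end{align*}
The first factors on the right multiply to the prefactor $P$ of \eqref{eq:A}.
By Lemma~\ref{L:Sears} with $\theta=-\beta$,
\begin{align*}
  \frac{\J}{P\qn{\beta-a;i+k}}
  &=S_N(\phi-N,\,a+1,\,\gamma+i-r'\mid\delta-N,\,c+1,\,k-r'-\alpha)\\
  &=S_N(\phi-N,\,a+1-\beta,\,\gamma-\beta+i-r'\mid\\
  &\hspace{9em}\delta-N,\,\beta+c+1,\,\beta-\alpha+k-r').
\end{align*}
In each term we have
$$
\qn{a+1-\beta;s}\qn{\beta-a;i+k}\qn{\beta+c+1;t}=(-1)^N\qn{\beta-a-s;r'-j}.
$$
Adding $r$ to the third and sixth arguments of $S_N$ cancels the sign
$(-1)^N$, and we obtain \eqref{eq:A}.

\medskip\noindent
$\bullet$ \emph{Equation \eqref{eq:B}.}  Here $N=p-d$.  In \eqref{eq:square},
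write the two binomials as in \eqref{eq:fact}.  Split
$\qn{-\delta-a;a-s}=\qn{-\delta-a;a-N}\qn{-\delta-N;t}$, and likewise for
$\phi$.  Put
$$
Q=\qn{\epsilon-d;b-N}\qn{-\delta-a;a-N}\qn{-\phi-c;c-N}/\qn N!.
$$
By Lemma~\ref{L:Sears} with $\theta=\beta$,
\begin{align*}
  \J/Q&=S_N(-\phi-N,\,r-a,\,-\gamma-a\mid-\delta-N,\,r-c,\,\alpha-c)\\
  &=S_N(-\phi-N,\,\beta+r-a,\,\beta-\gamma-a\mid
  -\delta-N,\,r-c-\beta,\,\alpha-\beta-c).
\end{align*}
In each term we have
\begin{align*}
  \qn{\beta-\gamma-a;s}\qn{-\delta-a;a-N}\qn{-\delta-N;t}
  &=(-1)^a\qn{\delta+s+1;a},\\
  \qn{\alpha-\beta-c;t}\qn{-\phi-c;c-N}\qn{-\phi-N;s}
  &=(-1)^c\qn{\phi+t+1;c},
\end{align*}
because the first factors equal $\qn{-\delta-a-s;s}$ and $\qn{-\phi-c-t;t}$.
Finally,
\begin{align*}
  \qn{r-c-\beta;t}&=\qn{\beta-i-j+s+1;t},\\
  \qn{\epsilon-d;b-N}&=(-1)^{b-N}\qn{\epsilon+N+1;b-N}.
\end{align*}
Since $a+b+c-N=p$ is even, the signs cancel and we obtain \eqref{eq:B}.  \qed

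\begin{remark}\label{R:theta}
  In \cite{GP}, the Biedenharn-Elliott and orthonormality relations for the
  $\J_{i,j,k}$, and from them the state sums, are deduced from the general
  theory of \cite{GPT2}.  Besides Theorem~\ref{T:main}, this uses that the
  $\Theta$-graph has value $1$.  That too is immediate here.  For
  $Y=Y_\mu^{\alpha,\beta}$ of height $2n-p$ and $Z=Z^\mu_{\alpha,\beta}$,
  Lemma~\ref{L:low} and \eqref{eq:Zl} give
  \begin{align*}
    ZY(v_p)&=\xi^{-n}\qn{\mu-p;n}F^pZ(v_0\otimes v_n)\\
    &=\qn{\mu-p;n}\qn{\mu-p+n;p-n}\,v_p=\qd(\mu)^{-1}v_p.
  \end{align*}
\end{remark}

\end{document}
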